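# A short proof of Greenblatt's smoothing theorem for analytic Radon transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Greenblatt's $L^p$ Sobolev smoothing theorem for averages over real analytic hypersurfaces, in all dimensions and in the full range of exponents. The original proof resolves the singularities of the phase. We instead select a curve of worst hyperplanes and average along it.

## 1. Introduction

Let $S\not\equiv0$ be real analytic near $0\in\mathbb R^n$, with $S(0)=0$ and $\nabla S(0)=0$. Put $N=n+1$ and $\Gamma(t)=(t,S(t))$. For a smooth cutoff $\phi$, let
$$Tf(x)=\int_{\mathbb R^n} f(x-\Gamma(t))\,\phi(t)\,dt,\qquad x\in\mathbb R^N .$$
As in [G1], the index $h>0$ is defined by the classical sublevel asymptotics
$$|\{t\in V:|S(t)|<\sigma\}|\asymp_V \sigma^h|\log\sigma|^d,\qquad 0<\sigma<\tfrac12, \tag{1}$$
which hold for all sufficiently small neighborhoods $V$ of $0$. We write $L^p_s$ for the Sobolev space with norm $\|(1-\Delta)^{s/2}f\|_p$.

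**Theorem** (Greenblatt [G1, Theorem 1.1]). *There is a neighborhood $W$ of $0$ such that the following hold for all $\phi\in C_c^\infty(W)$ and $1<p<\infty$.*

1. *$T:L^p(\mathbb R^N)\to L^p_s(\mathbb R^N)$ is bounded if*
$$0<s<\min(h,\gamma),\qquad\text{where } \gamma=\tfrac2N\min\big(\tfrac1p,1-\tfrac1p\big).$$
2. *Suppose $h<1$, $\phi\ge0$ and $\phi(0)>0$. If $T:L^p\to L^p_s$ is bounded, then $s\le h$.*

The condition $0<s<\gamma$ says that $(1/p,s)$ lies in the open triangle with vertices $(0,0)$, $(1,0)$, $(\frac12,\frac1{n+1})$. So the range in part 1 is exactly the region $B$ of [G1].

### Previous work

Sharper results are known for plane curves (Christ [C], Seeger [Se]), for $n=2$ (see the account in [G4, §1.1]), and under conditions on the Newton polyhedron [G3].

For general $n$ and $S$, the only proof I know is Greenblatt's. Its core is the Fourier estimate of [G2, §2], obtained by simultaneously resolving the singularities of $n+1$ functions and applying van der Corput's lemma in the resolved coordinates. Frequency space is cut into wedges, each with its own decomposition of $\phi$. The $L^p$ theorem then uses interpolation and the boundedness of the wedge multipliers. The recent weighted version for $n=2$ in [G4] also uses resolution of singularities.

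Basu, Guo, Zhang and Zorin-Kranich [BGZZ] showed that an oscillatory integral with semialgebraic phase is controlled by the largest set on which the phase varies by at most $1$. Their proof uses the integration theory of constructible functions and the o-minimality of $\mathbb R_{\mathrm{an},\exp}$. Such a principle leaves untouched the main difficulty here. The index $h$ concerns one hyperplane, whereas we need estimates uniform over all nearby hyperplanes.

### What is new

The contribution is the proof, which has two new steps.

* **Averaging over hyperplanes (Proposition 4).** If the required uniform estimate failed, it would fail along an analytic curve of slabs. A fixed point of the surface lies in the moving slab only for a short time, and Fubini's theorem then contradicts (1). The exponent $1/(n+1)$ appears because an affine function on $\mathbb R^n$ has $n+1$ coefficients.
* **Compression (Lemmas 1 and 2).** Pushing a set toward the coordinate hyperplanes gives a subanalytic substitute for its volume, so that curve selection applies. It also proves, in a few lines, the form of the principle of [BGZZ] that we need.

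The proof uses no resolution of singularities beyond taking (1) as the definition of $h$. It needs no frequency wedges and no result of [G1]–[G4] or [BGZZ]. From [G1] we keep the idea of decomposing dyadically in $|S|$ and interpolating.

### Standard facts used

Call a set *definable* if it is globally subanalytic. A function is definable if its graph is. A family $(E_y)$ is definable if $\{(y,t):t\in E_y\}$ is. We use three qualitative facts.

* **(F1)** Semialgebraic sets are definable, and so is the restriction to a compact cube of a function analytic near that cube. Definable sets are Borel, and they are closed under finite unions, complements, products and projections. Hence sets described by first-order formulas in definable data are definable.
* **(F2)** For a definable family of subsets of $\mathbb R$, there is a $K$ such that every member is a union of at most $K$ intervals or points.
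* **(F3)** If $0$ lies in the closure of a definable set $B\subset\mathbb R^m$, there is a real analytic curve $(-1,1)\to\mathbb R^m$ that sends $0$ to $0$ and $(0,1)$ into $B$.

Facts (F1) and (F2) go back to Gabrielov [Ga]; see [D, DM]. Fact (F3) is the curve selection lemma, and follows by projection from the semianalytic case [Ł]. None of them requires resolution of singularities.

We also use the elementary sublevel lemma (see [CCW]): if $i\ge1$ and $|F^{(i)}|\ge\lambda>0$ on an interval $I$, then
$$|\{x\in I:|F(x)|\le\varepsilon\}|\le C_i(\varepsilon/\lambda)^{1/i}. \tag{2}$$

Fix an open cube $Q$ centered at $0$, of side at most $1$, such that $S$ is analytic near $\overline Q$ and (1) holds for $V=Q$. Throughout, $\kappa$ is an arbitrary number in $(0,1)$. Implicit constants may depend on $\kappa$, but the neighborhood $W$ will not.

## 2. Compression

Write $\pi(u)=u_1\cdots u_n$. By Chebyshev's inequality, for $M\ge0$,
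$$|\{u\in(0,1)^n:\pi(u)\le M\}|\le M^\kappa\int_{(0,1)^n}\pi(u)^{-\kappa}\,du\lesssim M^\kappa. \tag{3}$$

**Lemma 1.** *To each definable $E\subset Q$ one can assign a set $E^*\subset(0,1)^n$ such that*
$$|E^*|=|E|\qquad\text{and}\qquad \pi(u)\le|E|\ \text{ for all }u\in E^*,$$
*and such that definable families go to definable families.*

*Proof.* Translate $Q$ into $(0,1)^n$. Let $C_iE$ be obtained by replacing each slice of $E$ parallel to the $i$th axis with the interval $(0,\ell)$, where $\ell$ is the length of the slice. Put $E^*=C_n\cdots C_1E$. By Fubini's theorem, $|E^*|=|E|$.

The set $C_iE$ is closed under decreasing $u_i$ within $(0,1)$. If $E$ is closed under decreasing another coordinate $u_j$, then so is $C_iE$, because the slices of $E$ grow as $u_j$ decreases. Hence, for each $u\in E^*$, the set $E^*$ contains the box $\prod_i(0,u_i]$. This gives $\pi(u)\le|E|$.

In a definable family, (F2) bounds the number of intervals in a slice by some $K$. A slice then has length greater than $x$ exactly when it contains $K$ disjoint, possibly empty, open intervals of total length greater than $x$. This is a first-order condition, so each $C_i$ preserves definability of families. ∎

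Define $v(E)=\sup_{u\in E^*}\pi(u)$, with $\sup\emptyset=0$. For a definable family $(E_y)$, the function $y\mapsto v(E_y)$ is definable. Lemma 1 and (3) give
$$v(E)\le|E|\lesssim v(E)^\kappa. \tag{4}$$

The next lemma is the principle of [BGZZ], with a small loss in the exponent. As there, we begin by integrating over the level of the phase.

**Lemma 2.** *Let $(X_y)$ be a definable family of subsets of $Q$. Uniformly in $y$ and $\xi\in\mathbb R^N$,*
$$\Big|\int_{X_y}e^{-i\xi\cdot\Gamma(t)}\,dt\Big|\lesssim\ \sup_{c\in\mathbb R}\,|\{t\in X_y:|\xi\cdot\Gamma(t)-c|\le1\}|^\kappa .$$

*Proof.* Let $E_c$ be the set on the right, which is empty for large $|c|$, and put $M=\sup_c|E_c|$. We have $\int_{z-1}^{z+1}e^{-ic}dc=2\sin(1)e^{-iz}$ and $|E_c|=|E_c^*|$. Applying Fubini's theorem twice,
$$2\sin(1)\int_{X_y}e^{-i\xi\cdot\Gamma(t)}dt=\int_{\mathbb R}e^{-ic}|E_c|\,dc=\int_{(0,1)^n}\Big(\int_{\{c\,:\,u\in E_c^*\}}e^{-ic}\,dc\Big)du .$$
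By (F2), the inner integral is over at most $K$ intervals, with $K$ independent of $(y,\xi,u)$. So its modulus is at most $2K$. By Lemma 1, it vanishes unless $\pi(u)\le M$. Now apply (3). ∎

## 3. Averaging over hyperplanes

We first need a one-variable estimate. A similar Vandermonde argument is used in resolved coordinates in [G2, G4]. Here the variable will be the parameter of a curve of hyperplanes.

**Lemma 3.** *Let $G$ be a vector space of dimension $m\le N$ of real analytic functions on $(-1,1)$ that vanish at $0$. There are $C,r_0>0$ such that*
$$|\{\tau\in[r,2r]:|z-g(\tau)|\le\varepsilon\}|\le C\,r\,(\varepsilon/|z|)^{1/N}$$
*for all $0<r<r_0$, $g\in G$, $z\in\mathbb R\setminus\{0\}$ and $\varepsilon>0$.*

*Proof.* Gaussian elimination on Taylor series gives a basis $f_j(\tau)=\tau^{k_j}(1+O(\tau))$ of $G$, with $0<k_1<\dots<k_m$. Put $f_0=1$ and $k_0=0$, and write
$$F(x):=z-g(rx)=\sum_{j=0}^m c_j\,r^{-k_j}f_j(rx),\qquad c_0=z .$$
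As $r\to0$, we have $r^{-k_j}f_j(rx)\to x^{k_j}$ in $C^{m+1}[1,2]$. The Wronskian of these monomials is a power of $x$ times $\prod_{i<j}(k_j-k_i)\neq0$. So, for small $r$ and all $x\in[1,2]$,
$$\max_{0\le i\le m}|F^{(i)}(x)|\ge2\lambda|\mathbf c|,\qquad \max_{0\le i\le m+1}|F^{(i)}(x)|\le A|\mathbf c| ,$$
where $\mathbf c=(c_0,\dots,c_m)$ and $\lambda,A>0$ depend only on the basis.

Cut $[1,2]$ into a bounded number of intervals of length at most $\lambda/A$. On each of them, a single derivative of order $i\le m$ satisfies $|F^{(i)}|\ge\lambda|\mathbf c|\ge\lambda|z|$. We may assume $\varepsilon<\lambda|z|$, since otherwise the claim is trivial. Then the intervals with $i=0$ contribute nothing, and (2) handles the others. ∎

For $\sigma,\varepsilon>0$, $a\in\mathbb R^n$ and $b\in\mathbb R$, let
$$E(\sigma,\varepsilon,a,b)=\{t\in Q:\ \sigma/2\le|S(t)|<\sigma,\ \ |S(t)-a\cdot t-b|\le\varepsilon\}.$$
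The following is the main step.

**Proposition 4.** *There is $\delta\in(0,1)$ such that, whenever $\sigma,\varepsilon,|a|,|b|\le\delta$,*
$$v\big(E(\sigma,\varepsilon,a,b)\big)\le\delta^{-1}\sigma^h(\varepsilon/\sigma)^{1/N}.$$

*Proof.* We first check the well-known fact that $h$ is rational. The definable function $\sigma\mapsto v(\{t\in Q:|S(t)|<\sigma\})$ equals $\sigma^{h+o(1)}$ as $\sigma\to0^+$, by (1) and (4). Applying (F3) to its graph exhibits $h$ as the ratio of the vanishing orders of two analytic functions.

It follows that the set
$$B=\big\{(\sigma,\varepsilon,a,b,w):\ \sigma,\varepsilon,w>0,\ \ w\cdot v(E(\sigma,\varepsilon,a,b))>\sigma^h(\varepsilon/\sigma)^{1/N}\big\}$$
is definable. Suppose the proposition fails for every $\delta$. Taking $w=\delta$ shows that $0\in\overline B$. By (F3), there is an analytic curve $(\sigma,\varepsilon,a,b,w)(\tau)$ that vanishes at $\tau=0$ and lies in $B$ for $\tau>0$. For small $\tau>0$ and some integers $k,l\ge1$,
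$$\sigma(\tau)\asymp\tau^k,\qquad\varepsilon(\tau)\asymp\tau^l,\qquad w(\tau)\lesssim\tau .$$
Let $E_\tau=E(\sigma(\tau),\varepsilon(\tau),a(\tau),b(\tau))$. Since $|E_\tau|\ge v(E_\tau)$, the definition of $B$ gives $|E_\tau|\gtrsim\tau^{-1}\tau^{kh}\tau^{(l-k)/N}$. So, for small $r$,
$$\int_r^{2r}|E_\tau|\,d\tau\gtrsim r^{kh}\,r^{(l-k)/N}. \tag{5}$$

Now integrate in the other order. If $t\in E_\tau$ for some $\tau\in[r,2r]$, then $|S(t)|\asymp r^k$. By (1), such $t$ form a set of measure $\lesssim r^{kh}|\log r|^d$. For each of them, apply Lemma 3 with
$$G=\operatorname{span}(a_1,\dots,a_n,b),\qquad g(\tau)=a(\tau)\cdot t+b(\tau),\qquad z=S(t).$$
The space $G$ does not depend on $t$. Hence, uniformly in $t$,
$$|\{\tau\in[r,2r]:t\in E_\tau\}|\lesssim r\cdot r^{(l-k)/N}.$$
By Fubini's theorem,
$$\int_r^{2r}|E_\tau|\,d\tau\lesssim r|\log r|^d\cdot r^{kh}\,r^{(l-k)/N}.$$
This contradicts (5) as $r\to0$. ∎

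## 4. Proof of part 1

Let $W\subset Q$ be an open ball centered at $0$, of radius at most $1/4$, on which $|\nabla S|\le\delta/2$. Then $|S|\le\delta/8$ on $W$. Put $\beta=\min(h,1)$, and for $0<\sigma\le1$ let
$$W_\sigma=\{t\in W:\sigma/2\le|S(t)|<\sigma\},\qquad D_\sigma(\xi)=\sigma^\beta(1+\sigma|\xi|)^{-1/N}.$$
By (1), $|W_\sigma|\lesssim\sigma^{\kappa\beta}$.

**Step 1: all slabs.** We claim that, uniformly in $\sigma$, $c\in\mathbb R$ and $\xi=(\xi',\xi_N)\in\mathbb R^n\times\mathbb R$,
$$|\{t\in W_\sigma:|\xi\cdot\Gamma(t)-c|\le1\}|\lesssim D_\sigma(\xi)^\kappa. \tag{6}$$
If $\sigma|\xi|\le2$, this follows from the bound for $|W_\sigma|$. So assume that $\varepsilon:=2/|\xi|<\sigma$. We may also assume that the set in (6) is nonempty, which forces $\sigma\le\delta/4$.

Suppose $|\xi'|\le\delta|\xi_N|$. Then $|\xi_N|\ge|\xi|/2$, so the set lies in $E(\sigma,\varepsilon,a,b)$ with $a=-\xi'/\xi_N$ and $b=c/\xi_N$. Here $|a|\le\delta$, and nonemptiness gives $|b|\le\delta/8+\delta/4+\varepsilon<\delta$. Proposition 4 and (4) give (6).

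Suppose $|\xi'|>\delta|\xi_N|$. On the ball $W$, the derivative of $\xi\cdot\Gamma$ in the direction $\xi'/|\xi'|$ is at least $|\xi'|/2\gtrsim|\xi|$. So the set has measure
$$\lesssim|\xi|^{-1}=\sigma(\sigma|\xi|)^{-1}\lesssim D_\sigma(\xi)\le D_\sigma(\xi)^\kappa .$$
This proves (6).

**Step 2: Fourier decay.** Lemma 2 and (6), each used with $\sqrt\kappa$ in place of $\kappa$, give
$$\Big|\int_{W_\sigma}e^{-i\xi\cdot\Gamma(t)}dt\Big|\lesssim D_\sigma(\xi)^\kappa .$$
To insert the amplitude, write $\phi(t)=(2\pi)^{-n}\int\hat\phi(\zeta)e^{i\zeta\cdot t}d\zeta$. The factor $e^{i\zeta\cdot t}$ replaces $\xi$ by $\xi-(\zeta,0)$, and $D_\sigma(\xi-(\zeta,0))\le(1+|\zeta|)D_\sigma(\xi)$. Since $\hat\phi$ decays rapidly,
$$\Big|\int_{W_\sigma}e^{-i\xi\cdot\Gamma(t)}\phi(t)\,dt\Big|\lesssim D_\sigma(\xi)^\kappa. \tag{7}$$

**Step 3: interpolation.** Define $T_\sigma$ as $T$, but with the integral restricted to $W_\sigma$. Since $\{S=0\}$ is a null set, $T=\sum_\sigma T_\sigma$, summed over $\sigma=1,\frac12,\frac14,\dots$.

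Let $P_j$, $j\ge0$, be the usual smooth inhomogeneous Littlewood–Paley operators, with $\sum_jP_j=I$. Put $T_{j,\sigma}=(1-\Delta)^{s/2}P_jT_\sigma$. The kernel of $(1-\Delta)^{s/2}P_j$ has $L^1$ norm $O(2^{js})$. So the bound for $|W_\sigma|$ gives
$$\|T_{j,\sigma}\|_{1\to1}+\|T_{j,\sigma}\|_{\infty\to\infty}\lesssim2^{js}\sigma^{\kappa\beta}.$$
By (7) and Plancherel's theorem,
$$\|T_{j,\sigma}\|_{2\to2}\lesssim2^{js}\sigma^{\kappa\beta}(1+2^j\sigma)^{-\kappa/N}.$$
Since $0<s<\min(h,\gamma)=\min(\beta,\gamma)$, we can choose $\kappa<1$ and $s'$ with $s<s'<\kappa\min(\beta,\gamma)$. The Riesz–Thorin theorem gives
$$\|T_{j,\sigma}\|_{p\to p}\lesssim2^{js}\sigma^{\kappa\beta}(1+2^j\sigma)^{-\kappa\gamma}\le2^{-j(s'-s)}\,\sigma^{\kappa\beta-s'}.$$
This is summable over $j\ge0$ and dyadic $\sigma\le1$. Hence $(1-\Delta)^{s/2}T$ is bounded on $L^p$. ∎

## 5. Proof of part 2

The argument is standard; compare [BGZZ, §1.1], where it is attributed to Stein.

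Let $\mu$ be a finite positive measure on $\mathbb R^N$, and suppose $f\mapsto f*\mu$ is bounded from $L^p$ to $L^p_s$ with $s>0$. An $L^p$ multiplier is a bounded function, so $|\hat\mu(\xi)|\lesssim(1+|\xi|)^{-s}$. Let $P=\{x:x\cdot\omega=c\}$ be a hyperplane, with $|\omega|=1$. For $0<\alpha<\min(s,1)$, Fourier inversion for the Gaussian gives
$$\mu\{x:\operatorname{dist}(x,P)<\varepsilon\}\lesssim\int e^{-(x\cdot\omega-c)^2/(2\varepsilon^2)}d\mu(x)\lesssim\int_{\mathbb R}e^{-\lambda^2/2}\,|\hat\mu(\lambda\omega/\varepsilon)|\,d\lambda\lesssim\varepsilon^\alpha. \tag{8}$$

Take $\mu=\Gamma_*(\phi\,dt)$ and $P=\{x_N=0\}$. Since $\phi$ is bounded below by a positive constant near $0$, (1) and (8) give $h\ge\alpha$. Thus $h\ge\min(s,1)$. As $h<1$, we conclude that $s\le h$. The case $s\le0$ is trivial. ∎

## 6. Two consequences

**The global theorem** [G1, Theorem 1.2]. Let $\mu$ be surface measure on a closed real analytic hypersurface $\Sigma\subset\mathbb R^N$, that is, a compact one without boundary. Let $\eta$ be the supremum of those $\alpha$ for which $\int\operatorname{dist}(x,P)^{-\alpha}d\mu<\infty$ for every hyperplane $P$.

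Near each point, $\Sigma$ is the graph of some $S$ over its tangent plane. We have $S\not\equiv0$, since otherwise a compact component of $\Sigma$ would be open in a hyperplane. Chebyshev's inequality gives $h\ge\eta$. By part 1 and a partition of unity, convolution with $\mu$ maps $L^p$ to $L^p_s$ for $0<s<\min(\eta,\gamma)$. Conversely, (8) shows that boundedness implies $\eta\ge\min(s,1)$, so $s\le\eta$ when $\eta<1$.

**Rough surfaces and sharp cutoffs.** Apart from (1), the only regularity of $S$ used in part 1 is that it is definable and $C^1$. So let $S$ be any definable $C^1$ function near $\overline Q$ with $S(0)=0$ and $\nabla S(0)=0$. Let $\Omega\subset Q$ be definable, and suppose (1) holds for $V=\Omega$ with some $h>0$. Then part 1 holds with amplitude $\phi\mathbf 1_\Omega$. The proof is the same, with the sublevel sets of $S$ and the sets $E(\sigma,\varepsilon,a,b)$ and $W_\sigma$ intersected with $\Omega$. For $n=2$ and analytic $S$, cutoffs given by analytic inequalities, together with singular weights, are treated in [G4].
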